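\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\si}{\sigma}
\newcommand{\spec}{\operatorname{spec}}
\newcommand{\dom}{\operatorname{dom}}
\renewcommand{\Re}{\operatorname{Re}}
\newenvironment{pf}{\par\noindent{\sc Proof.}\ }{\hfill$\square$\par\medskip}

\begin{document}

\title{A Short Proof of B\"ar's Dichotomy for the\\
Dirac Operator on Hyperbolic Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
By a theorem of B\"ar, the Dirac operator on a hyperbolic spin manifold of
finite volume has discrete spectrum if no cusp cross-section carries a
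harmonic spinor, and spectrum $\R$ otherwise.
We derive the discreteness from one integration by parts, with the inverse
of the cross-sectional Dirac operator as a multiplier.
The same computation gives short proofs of B\"ar's eigenvalue counts for
degenerating hyperbolic surfaces and 3-manifolds.
\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

This note gives an elementary proof of B\"ar's description of the Dirac
spectrum of a hyperbolic manifold of finite volume.
For the Laplace operator on forms, the presence of a cusp always produces a
half-line of essential spectrum \cite{MP}.
B\"ar \cite[Thm.~1]{B} discovered that for the Dirac operator $D$ the effect
of a cusp depends on the spin structure.
He calls the spin structure {\em trivial} along a cusp if the cross-section
has a nonzero harmonic spinor.

\medskip\noindent
{\bf Theorem \ref{main}} (B\"ar){\bf .}
{\em On a complete hyperbolic spin manifold of finite volume, $D$ has
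discrete spectrum if the spin structure is nontrivial along every cusp.
Otherwise $\spec(D)=\spec_e(D)=\R$.}
\medskip

The second assertion comes from explicit test spinors, so the work lies in
the first.
The proof in \cite{B} passes to $D^2$ and establishes a decomposition
principle for elliptic boundary value problems, which reduces the question to
the Dirichlet problem on the cusps.
This problem is split into infinitely many Schr\"odinger operators on a
half-line.
Weyl--Titchmarsh theory is applied to each of them, and a further estimate
controls their direct sum.

Other proofs are part of more general theories.
Lott \cite{L} treats pinched negative curvature by means of collapsing theory
and a splitting into sections of bounded and of high energy; see also
Ballmann and Br\"uning \cite{BB}.
Moroianu \cite{M} obtains discreteness and a Weyl law for conformally cusp
metrics from Melrose's cusp pseudodifferential calculus.
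Loya, Moroianu and Park \cite{LMP} add the case of a noninvertible
cross-sectional operator.

Our argument stays with the first order operator.
On the cusps $D$ has the well-known form $\nu\cdot(\frac{d}{dt}+e^tA)$, where
$\nu$ is unitary and $A$ is the Dirac operator of the cross-section.
The hypothesis says that $A^{-1}$ exists, and we use it as a multiplier:
$$
\Re\,(\dot u+e^tAu,\,A^{-1}u)_N
=\tfrac12\tfrac{d}{dt}(u,A^{-1}u)_N+e^t\|u\|_N^2 .
$$
Integration bounds $\int e^t\|u\|_N^2\,dt$ in terms of the graph norm of $D$.
So no mass escapes into the cusps, and Rellich's lemma finishes the proof as
on a closed manifold.
We need neither $D^2$, nor boundary conditions, nor the decomposition
principle, nor an expansion into modes, nor the spectral theory of ordinary
differential operators.

The general ideas involved are classical.
Multipliers for first order systems belong to Friedrichs' energy method
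\cite{F}, and $(u,A^{-1}u)_N$ is an indefinite Lyapunov form of the kind used
in \cite{DK}.
Deducing compactness from uniformly small tails is Rellich's criterion
\cite[Thm.~XIII.65]{RS}; Lax and Phillips \cite{LP} argue in this way for cusp
forms.
The test spinors for the second assertion are those of \cite{B}.
Our contribution is the choice of the multiplier, which we have not seen
applied to this problem.

Section~1 computes $D$ on a cusp, Section~2 lists the three textbook facts
that we use, and Section~3 proves Theorem~\ref{main}.
Section~4 is a supplement.
It shows that the same multiplier also yields the two degeneration theorems
of \cite{B}.

\section{Spinors on the Cusps}

Let $M$ be a complete hyperbolic spin manifold of finite volume and dimension
$n\ge2$.
It is the union of a compact piece $M_0$ and of
$$
\E=N\times[0,\infty),\qquad g=e^{-2t}g_N+dt^2 ,
$$
where $(N,g_N)$ is a closed flat manifold \cite[Ch.~D]{BP}.
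The components of $\E$ are the cusps.
Put $\nu=\partial/\partial t$, and let a dot denote Clifford multiplication
on the spinor bundle $\Sigma M$.
On $\Sigma M|_{N\times\{0\}}$ we have the operator
$$
A=\sum_{j=1}^{n-1}e_j\cdot\nu\cdot\nabla^N_{e_j},
$$
where $(e_j)$ is a local orthonormal frame of $N$ and $\nabla^N$ is the
connection of the induced spin structure.
For odd $n$ this is the Dirac operator of $N$, and for even $n$ it is the
direct sum of that operator and its negative.
It anticommutes with $\nu$.
We write $(\cdot,\cdot)_N$ and $\|\cdot\|_N$ for the $L^2$-product and norm
over $(N,g_N)$, and $\|\cdot\|$ for the $L^2$-norm over $M$.

\begin{definition}
The spin structure is {\bf trivial along} a cusp if $A$ has nonzero kernel on
the corresponding component of $N$.
\end{definition}

Thus the spin structure is nontrivial along every cusp exactly when
$\ker A=0$.

By parallel transport along the $t$-lines we regard a spinor $\si$ on $\E$ as
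a function of $t$ with values in the sections of
$\Sigma M|_{N\times\{0\}}$.

\begin{lemma}\label{normal}
Under the substitution $u(t)=e^{-(n-1)t/2}\si(t)$, the integral
$\int_\E|\si|^2$ becomes $\int_0^\infty\|u\|_N^2\,dt$, and $D$ becomes
$$
u\longmapsto\nu\cdot(\dot u+e^tAu).
$$
\end{lemma}

\begin{pf}
In local Euclidean coordinates on $N$ the metric is
$\sum_j\rho_j(t)^2dx_j^2+dt^2$ with $\rho_j=e^{-t}$.
Put $h_j=\dot\rho_j/\rho_j$.
For the orthonormal frame $E_j=\rho_j^{-1}\partial_j$, $E_n=\nu$, the only
nonzero covariant derivatives are $\nabla_{E_j}\nu=h_jE_j$ and
$\nabla_{E_j}E_j=-h_j\nu$.
In the associated trivialization of $\Sigma M$, the spinor connection
$\nabla_X=\partial_X+\frac12\sum_{a<b}\langle\nabla_XE_a,E_b\rangle
E_a\cdot E_b$ therefore reads
$$
\nabla_\nu=\partial_t,\qquad
\nabla_{E_j}=\rho_j^{-1}\partial_j-\tfrac12h_jE_j\cdot\nu .
$$
In particular, the trivialization is parallel along the $t$-lines.
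The volume density $w=\prod_j\rho_j$ satisfies $\dot w/w=\sum_jh_j$.
Using $E_j\cdot E_j=-1$ and $E_j=\nu\cdot E_j\cdot\nu$, we get
$D=\nu\cdot(\partial_t+\frac{\dot w}{2w}
+\sum_j\rho_j^{-1}E_j\cdot\nu\cdot\partial_j)$, that is,
\begin{equation}\label{local}
w^{1/2}Dw^{-1/2}
=\nu\cdot\Big(\partial_t+\sum_{j=1}^{n-1}\rho_j^{-1}E_j\cdot\nu\cdot
\partial_j\Big).
\end{equation}
For $\rho_j=e^{-t}$ we have $w=e^{-(n-1)t}$, and the sum is $e^tA$.
\end{pf}

\section{Standard Facts about the Spectrum}

The discrete spectrum $\spec_d$ of a self-adjoint operator consists of its
isolated eigenvalues of finite multiplicity.
The rest of the spectrum is the essential spectrum $\spec_e$.
We use the following facts, the first two of which hold on every complete
Riemannian spin manifold.

\begin{itemize}
\item[(a)]
$D$ is essentially self-adjoint on the smooth spinors of compact support
\cite[Thm.~1.17]{GL}.
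Its closure is again called $D$.
\item[(b)]
A sequence in $\dom(D)$ which is bounded in the graph norm has a subsequence
which converges in $L^2(K)$ for every compact set $K$.
This is the interior elliptic estimate combined with Rellich's lemma
\cite[III.2, III.5]{LM}.
\item[(c)]
A self-adjoint operator has discrete spectrum if its domain, with the graph
norm, embeds compactly into the Hilbert space, because its resolvent is then
compact.
\end{itemize}

By (b) and (c), the Dirac spectrum of a closed manifold is discrete.
So we may assume $N\neq\emptyset$.
For the same reason, if $\ker A=0$, then $A$ has a bounded self-adjoint
inverse.

\section{The Dichotomy}

\begin{proposition}\label{key}
Suppose $\ker A=0$.
Then every smooth spinor $\si$ with compact support in $N\times(0,\infty)$
satisfies
$$
\int_\E e^t|\si|^2\le\|A^{-1}\|\,\|D\si\|\,\|\si\| .
$$
\end{proposition}

\begin{pf}
Let $u$ be as in Lemma~\ref{normal}.
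Since $A^{-1}$ is self-adjoint and independent of $t$,
\begin{equation}\label{identity}
\Re\,(\dot u+e^tAu,\,A^{-1}u)_N
=\tfrac12\tfrac{d}{dt}(u,A^{-1}u)_N+e^t\|u\|_N^2 .
\end{equation}
Integrate over $(0,\infty)$.
The right side gives $\int_\E e^t|\si|^2$, as $u$ has compact support.
By Lemma~\ref{normal} and the Cauchy--Schwarz inequality, the left side gives
at most $\|D\si\|\,\|A^{-1}\|\,\|\si\|$.
\end{pf}

\begin{theorem}[B\"ar]\label{main}
On a complete hyperbolic spin manifold of finite volume, $D$ has discrete
spectrum if the spin structure is nontrivial along every cusp.
Otherwise $\spec(D)=\spec_e(D)=\R$.
\end{theorem}

\begin{pf}
Suppose first that $\ker A=0$.
Fix a smooth function $\chi:M\to[0,1]$ supported in $N\times(0,\infty)$, with
$\chi=1$ for $t\ge2$ and $|\nabla\chi|\le1$.
Let $\si$ be a smooth spinor with compact support in $M$.
We have $D(\chi\si)=\chi D\si+\nabla\chi\cdot\si$, so Proposition~\ref{key}
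gives, for $T\ge2$,
\begin{equation}\label{tail}
\int_{t\ge T}|\si|^2
\le e^{-T}\int_\E e^t|\chi\si|^2
\le e^{-T}\|A^{-1}\|\,\big(\|D\si\|+\|\si\|\big)\,\|\si\| .
\end{equation}
By (a), the inequality between the outer terms extends to all
$\si\in\dom(D)$.

Now take a sequence which is bounded in the graph norm.
By (b), a subsequence converges in $L^2$ on every compact set.
By (\ref{tail}), its mass in $\{t\ge T\}$ tends to zero uniformly as
$T\to\infty$.
Hence the subsequence converges in $L^2(M)$, and the spectrum is discrete
by~(c).

Suppose next that $\ker A\neq0$.
Since $\nu$ preserves $\ker A$ and $\nu^2=-1$, there is $\varphi\in\ker A$
with $\|\varphi\|_N=1$ and $\nu\cdot\varphi=\kappa\varphi$, where
$\kappa=\pm i$.
Fix $f\in C_0^\infty(0,\infty)$ with $\|f\|_{L^2}=1$.
For $\lambda\in\R$ and $\varepsilon>0$, let $\si$ be the spinor corresponding
to
$$
u(t)=\sqrt\varepsilon\,f(\varepsilon t)\,e^{-\kappa\lambda t}\varphi ,
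$$
extended by zero to $M$.
Lemma~\ref{normal} gives $\|\si\|=1$ and
$\|(D-\lambda)\si\|=\varepsilon\|\dot f\|_{L^2}$.
Letting $\varepsilon\to0$, we see that $\lambda\in\spec(D)$.
So $\spec(D)=\R$.
This set has no isolated points, hence $\spec_e(D)=\R$.
\end{pf}

\noindent{\bf Remark.}
The proof applies to every complete spin manifold which outside a compact set
has the form $(N\times[0,\infty),\,\rho(t)^2g_N+dt^2)$, with $N$ closed and
$\rho(t)\to0$.
In Lemma~\ref{normal} one uses a local orthonormal frame of $N$, which
replaces $\partial_j$ by $\nabla^N_{e_j}$.
The weight $e^t$ becomes $1/\rho$, and $e^{-T}$ in (\ref{tail}) becomes
$\sup_{t\ge T}\rho$.
Nothing is required of $\dot\rho$.
By contrast, squaring $D$ leads to the potentials
$(\mu^2+\mu\dot\rho)/\rho^2$, $\mu\in\spec(A)$.
For $\rho=e^{-t}(2+\sin e^{2t})$ and $\mu\ne0$ these are not even bounded
below.

\section{Degeneration in Two and Three Dimensions}

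The proof of Theorem~\ref{main} is complete.
We now apply the multiplier to tubes, where it replaces the mode-by-mode
estimates and the formula for $D^2$ on foliated manifolds used in \cite{B}.

We consider degenerations $M_i\to M$ as in \cite{B}, with $n=2$ or $3$.
Each $M_i$ is a closed hyperbolic spin manifold.
It consists of a compact piece $M_{i,0}$ and a fixed number of tubes of radius
$R=R_{i,j}\to\infty$ about closed geodesics of length $\ell=\ell_{i,j}\to0$.
Let $d$ be the distance from $M_{i,0}$.
For every $c\ge0$ the pieces $K_i(c)=\{d\le c\}$ converge to
$M_0\cup\{t\le c\}$ in the $C^\infty$-topology, by diffeomorphisms compatible
with the spin structures.
The tubes have the following metrics.
\begin{itemize}
\item
For $n=2$ the metric is $\ell^2\cosh^2r\,d\theta^2+dr^2$, with
$\theta\in\R/\Z$ and $|r|\le R=\log(1/\ell)+O(1)$.
\item
For $n=3$ the metric off the core geodesic is
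$\sinh^2r\,d\theta^2+\cosh^2r\,ds^2+dr^2$, with $0<r\le R$.
Here $(\theta,s)$ is taken modulo $(2\pi,0)$ and $(\alpha,\ell)$ for some angle
$\alpha$.
\end{itemize}
In both cases $d=R-|r|$.
Let $\NN_i(x)$ be the number of Dirac eigenvalues of $M_i$ in $(-x,x)$, counted
with multiplicity.
We write $O_x(1)$ for a quantity which stays bounded as $i\to\infty$ with $x$
fixed.

\begin{theorem}[B\"ar {\cite[Thms.~2, 3]{B}}]\label{degen}
Let $x>0$.
For $n=3$ the spin structure is nontrivial along every tube, and
$\NN_i(x)=O_x(1)$.
For $n=2$, if $j=1,\dots,k$ label the tubes with trivial spin structure, then
$$
\NN_i(x)=\frac{4x}{\pi}\sum_{j=1}^k\log(1/\ell_{i,j})+O_x(1).
$$
\end{theorem}

Formula (\ref{local}) was derived for arbitrary $\rho_j$, so it holds on the
tubes, with $r$ in place of $t$ and $u=w^{1/2}\si$.
For $n=2$ it turns $D$ into $\nu\cdot(\partial_r+A/(\ell\cosh r))$, where $A$
now belongs to the circle $\R/\Z$.
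The kernel of $A$ has dimension $2$ for the trivial spin structure and $0$ for
the other one.
Let $P$ be the orthogonal projection onto $\ker A$, applied for each $r$.
It commutes with $D$ on the tubes.
For $n=3$ put $P=0$.
In this case $D$ becomes $\nu\cdot(\partial_r+A(r))$, where
$$
A(r)=\frac{A_1}{\sinh r}+\frac{A_2}{\cosh r},\qquad
A_1=E_1\cdot\nu\cdot\partial_\theta,\quad A_2=E_2\cdot\nu\cdot\partial_s .
$$
The operators $A_1$ and $A_2$ are symmetric and anticommute.
With the measure $d\theta\,ds$ on the torus $N$, this gives
\begin{equation}\label{mixed}
\Re\,(A(R)v,A(r)v)_N
=\frac{\|A_1v\|_N^2}{\sinh R\,\sinh r}+\frac{\|A_2v\|_N^2}{\cosh R\,\cosh r}.
\end{equation}
The frame $(E_1,E_2,\nu)$ makes one full turn around the boundary of a small
meridian disc, so spinors are antiperiodic in $\theta$ with respect to it.
Hence $A_1$ is injective.
By (\ref{mixed}) with $r=R$, so is $A(R)$, the Dirac operator of the boundary
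torus.
Thus the spin structure is nontrivial along the tube.
As the boundary tori converge with their spin structures, $\|A(R)^{-1}\|$ is
bounded independently of $i$.

\begin{proposition}\label{count}
Let $V_i\subset H^1(M_i,\Sigma M_i)$ be subspaces whose elements satisfy
$\|D\si\|\le x\|\si\|$ and, on all tubes, $P\si=0$.
Then $\dim V_i=O_x(1)$.
\end{proposition}

\begin{pf}
We claim that there is a constant $C$, independent of $i$, such that
\begin{equation}\label{tube}
\int e^d|\si|^2\le C\,\|D\si\|\,\|\si\|
\end{equation}
for all $\si\in H^1$ which are supported in the interior of the tubes and
satisfy $P\si=0$.
By density we may assume that $\si$ is smooth.

For $n=2$, repeat the proof of Proposition~\ref{key} with the inverse of $A$
on $(\ker A)^\perp$.
The resulting weight is $1/(\ell\cosh r)\ge e^d/(\ell e^R)$, and $\ell e^R$ is
bounded.

For $n=3$, use the multiplier $v=A(R)^{-1}u$.
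We have
$\frac{\sinh R}{\sinh r}\ge\frac{\cosh R}{\cosh r}\ge\frac12e^d$.
Comparing (\ref{mixed}) with its special case $r=R$, we find
$$
\Re\,(A(r)u,v)_N=\Re\,(A(R)v,A(r)v)_N\ge\tfrac12e^d\|u\|_N^2 .
$$
So (\ref{identity}) is replaced by
$$
\Re\,(\dot u+A(r)u,\,v)_N
\ge\tfrac12\tfrac{d}{dr}(u,A(R)^{-1}u)_N+\tfrac12e^d\|u\|_N^2 .
$$
Integrate over $(0,R)$.
No boundary term arises at the core, because
$u=(\sinh r\cosh r)^{1/2}\si$ tends to zero there.
This proves (\ref{tube}).

Now let $\si\in V_i$, with $i$ large.
Cutting off by a function of $d$ as in (\ref{tail}), we obtain
$\int_{d\ge c}|\si|^2\le Ce^{-c}(x+1)\|\si\|^2$ for $c\ge2$.
Fix $c$ with $Ce^{-c}(x+1)\le\frac12$.
Then $K_i(c)$ carries at least half of the mass of $\si$, so restriction to
$K_i(c)$ is injective on $V_i$.
The Lichnerowicz formula
$\|\nabla\si\|^2=\|D\si\|^2+\frac{n(n-1)}4\|\si\|^2$ gives
$$
\int_{K_i(c)}|\nabla\si|^2\le(2x^2+3)\int_{K_i(c)}|\si|^2 .
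$$
By the min-max principle, $\dim V_i$ is at most the number of Neumann
eigenvalues of $\nabla^*\nabla$ on $K_i(c)$ in $[0,2x^2+3]$.
This number is bounded, since the $K_i(c)$ converge smoothly.
\end{pf}

\noindent{\sc Proof of Theorem \ref{degen}.}
Let $W_i$ be the sum of the eigenspaces for the eigenvalues in $(-x,x)$.
For $n=3$, apply Proposition~\ref{count} to $V_i=W_i$.

For $n=2$, consider the $H^1$-spinors which vanish on $M_{i,0}$ and satisfy
$P\si=\si$ on the tubes.
They form the space $\bigoplus_{j=1}^kH^1_0([-R_{i,j},R_{i,j}],\C^2)$, on
which $\|D\si\|=\|\dot u\|$.
Let $Z_i$ be the subspace spanned by the Dirichlet eigenfunctions of
$-d^2/dr^2$ with eigenvalue less than $x^2$.
Then
$$
\dim Z_i=\frac{4x}{\pi}\sum_{j=1}^kR_{i,j}+O(1),
$$
and the min-max principle gives $\NN_i(x)\ge\dim Z_i$.

Conversely, let $W_i'$ consist of those $\si\in W_i$ which are orthogonal to
$Z_i$ and for which $P\si$ vanishes on the boundary of the tubes.
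Its codimension in $W_i$ is at most $\dim Z_i+4k$.
For nonzero $\si\in W_i'$, let $\si_0\in H^1$ be the extension of $P\si$ by
zero, and put $\si_1=\si-\si_0$.
Then $\si_0\perp\si_1$ and $D\si_0\perp D\si_1$.
Moreover $\si_0\perp Z_i$, so $\|D\si_0\|\ge x\|\si_0\|$.
Together with $\|D\si\|<x\|\si\|$ this implies $\|D\si_1\|<x\|\si_1\|$, and in
particular $\si_1\neq0$.
Thus $\si\mapsto\si_1$ maps $W_i'$ injectively onto a space to which
Proposition~\ref{count} applies.
Hence $\NN_i(x)\le\dim Z_i+4k+O_x(1)$.
\hfill$\square$

\begin{thebibliography}{99}

\bibitem{BB}
W.~Ballmann, J.~Br\"uning,
{\em On the spectral theory of manifolds with cusps},
J.\ Math.\ Pures Appl.\ {\bf 80} (2001), 593--625.

\bibitem{B}
C.~B\"ar,
{\em The Dirac operator on hyperbolic manifolds of finite volume},
J.\ Differential Geom.\ {\bf 54} (2000), 439--488; arXiv:math/0010233.

\bibitem{BP}
R.~Benedetti, C.~Petronio,
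{\em Lectures on Hyperbolic Geometry}, Springer, 1992.

\bibitem{DK}
Ju.~L.~Dalecki\u{\i}, M.~G.~Kre\u{\i}n,
{\em Stability of Solutions of Differential Equations in Banach Space},
Amer.\ Math.\ Soc., 1974.

\bibitem{F}
K.~O.~Friedrichs,
{\em Symmetric positive linear differential equations},
Comm.\ Pure Appl.\ Math.\ {\bf 11} (1958), 333--418.

\bibitem{GL}
M.~Gromov, H.~B.~Lawson,
{\em Positive scalar curvature and the Dirac operator on complete Riemannian
manifolds},
Publ.\ Math.\ IH\'ES {\bf 58} (1983).

\bibitem{LM}
H.~B.~Lawson, M.-L.~Michelsohn,
{\em Spin Geometry}, Princeton Univ.\ Press, 1989.

\bibitem{LP}
P.~D.~Lax, R.~S.~Phillips,
{\em Scattering Theory for Automorphic Functions},
Princeton Univ.\ Press, 1976.

\bibitem{L}
J.~Lott,
{\em Collapsing and Dirac-type operators},
Geom.\ Dedicata {\bf 91} (2002), 175--196; arXiv:math/0005009.

\bibitem{LMP}
P.~Loya, S.~Moroianu, J.~Park,
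{\em Regularity of the eta function on manifolds with cusps},
Math.\ Z.\ {\bf 269} (2011), 955--975; arXiv:0901.2404.

\bibitem{MP}
R.~Mazzeo, R.~S.~Phillips,
{\em Hodge theory on hyperbolic manifolds},
Duke Math.\ J.\ {\bf 60} (1990), 509--559.

\bibitem{M}
S.~Moroianu,
{\em Weyl laws on open manifolds},
Math.\ Ann.\ {\bf 340} (2008), 1--21; arXiv:math/0310075.

\bibitem{RS}
M.~Reed, B.~Simon,
{\em Methods of Modern Mathematical Physics IV}, Academic Press, 1978.

\end{thebibliography}

\end{document}
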